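\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[super]{cite}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bt}{{\boldsymbol\theta}}
\begin{document}

\title{How much of the Hofstadter energy spectrum is observable\\ in far-infrared absorption?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The far-infrared absorption of an interacting two-dimensional electron gas with a square modulation in a magnetic field is studied analytically. In the time-dependent Hartree approximation, depolarization moves only isolated lines: for almost every wave vector the absorption covers the whole unshifted range of transitions between regular subbands. For filled Landau levels in the strong-field limit the Coulomb interaction is treated exactly. At a dense set of fluxes, and for almost every modulation strength, the accumulation points of the absorption spectrum form an undistorted copy of the Hofstadter Cantor set. With an added magnetic modulation, a copy of the Hofstadter spectrum is obtained at every flux.
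\end{abstract}

\noindent
The splitting of a Landau band into Hofstadter subbands\cite{Hof,PG} has been detected in the magnetotransport of a modulated two-dimensional electron gas (2DEG).\cite{transport} Gudmundsson and Gerhardts\cite{GG} asked whether it can be seen in far-infrared (FIR) absorption. Their numerical Hartree calculation at integer flux gave peaks that reflect the number of subbands, but they concluded that the depolarization shift prevents any exact determination of the butterfly. Later calculations for antidot lattices\cite{AJ} and in real time\cite{G22} are also numerical mean-field studies at rational flux. Optical selection rules\cite{MK} and sum rules\cite{ZH} have been discussed for the Hofstadter bands, and the gapped phases of the lattice model are known to survive weak interactions.\cite{MMMTW} To our knowledge, the Hofstadter spectrum itself has not been identified in the absorption of an interacting system. Here we show that exact information is contained in the \emph{accumulation points} of the absorption spectrum. We do so first within the Hartree model of Gudmundsson and Gerhardts, and then with exchange and correlation included, at rational and irrational flux. The difficulty in both cases is to prove that the interaction leaves no part of the spectrum dark.\footnote{For the homogeneous gas it is a textbook fact that the random phase approximation preserves the particle-hole continuum. The usual argument needs a scalar dielectric function, and fails when local fields can interfere destructively. A mathematical formulation of the approximation for crystals is due to E.~Canc\`es and G.~Stoltz, arXiv:1109.2416.}

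The 2DEG moves in the field $B\hat{\bf z}$ and the potential $V\{\cos(2\pi x/L)+\cos(2\pi y/L)\}$. The magnetic length is $l$, the dielectric constant is $\kappa$, and $g_s=1$ or $2$ is the number of occupied spin species. The inverse number of flux quanta per unit cell is $\alpha=2\pi l^2/L^2$. The Hofstadter spectrum $\Sigma_\alpha=-\Sigma_\alpha$ is the union over $\vartheta$ of the spectra of the operators $\psi_m\mapsto\psi_{m+1}+\psi_{m-1}+2\cos(2\pi\alpha m+\vartheta)\psi_m$. It consists of bands for rational $\alpha$, and is a Cantor set of zero length for irrational $\alpha$.\cite{Cantor} In neither case does it have isolated points. For a measure $\rho$ we write $\acc\rho$ for the set of accumulation points of its support. This is what remains of a spectrum when its isolated lines are deleted.

For the Hartree ground state we take $\alpha$ rational and enlarge the cell, if necessary, so that it holds an integer flux. Its reciprocal lattice is ${\cal R}$. Of the self-consistent potential $U$ we use only that it is real, periodic and bounded. The operator
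\[
h(\bt)=({\bf p}+\hbar\bt+e{\bf A}/c)^2/2m^*+U
\]
acts on the cell with magnetic-periodic boundary conditions. It has eigenvalues $\varepsilon_1(\bt)\le\varepsilon_2(\bt)\le\dots$ and normalized eigenfunctions $u_i(\bt)$, and
\begin{equation}\label{cov}
h(\bt+\bG)=e^{-i\bG\cdot{\bf r}}h(\bt)e^{i\bG\cdot{\bf r}},\qquad \bG\in{\cal R}.
\end{equation}
The occupation $f(\varepsilon)$ is non-increasing and vanishes at high energy. It may be the step function of $T=0$, or a Fermi function with its far tail cut off. We allow it at most one jump, at an energy that the bands assume only on a set of $\bt$ of measure zero.

We call a band \emph{regular} if it is nondegenerate except on a discrete set of $\bt$, and its Hessian determinant does not vanish identically. Harper's subbands for an odd number of flux quanta are regular, since they are separated by gaps\cite{gaps} and have nondegenerate extrema by Chambers' relation. Both properties survive small perturbations.

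To obtain the absorption we apply a potential $e^{i\bk\cdot{\bf r}-izt/\hbar}$ with $\bk\notin{\cal R}$ and $\im z>0$. The self-consistent potential has the same form, multiplied by a periodic function. We give periodic functions the cell average as scalar product, with the basis $e_\bG=e^{i\bG\cdot{\bf r}}$. Let
\[
\Delta_{ji}=\varepsilon_j(\bt+\bk)-\varepsilon_i(\bt),\qquad
M_{ji}(\phi)=(u_j(\bt+\bk),\phi\,u_i(\bt)),
\]
and let $f_i$, $f_j$ be the occupations of the two states. The susceptibility is
\begin{equation}\label{chi}
\langle\psi,\chi_0\phi\rangle=g_s\sum_{ij}\int\!\frac{d^2\theta}{(2\pi)^2}\,
\frac{(f_i-f_j)\,\overline{M_{ji}(\psi)}\,M_{ji}(\phi)}{z-\Delta_{ji}} ,
\end{equation}
where the integral runs over the magnetic Brillouin zone. We split the factor $f_i-f_j$, use completeness in each part, and shift $\bt$ in the second. The sum in (\ref{chi}) can then be replaced by
\[
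\sum_i f_i\Big\{\big(\psi u_i,[z+\varepsilon_i-h(\bt+\bk)]^{-1}\phi u_i\big)
-\big(\bar\phi u_i,[z-\varepsilon_i+h(\bt-\bk)]^{-1}\bar\psi u_i\big)\Big\}.
\]
Only finitely many bands are occupied, and their eigenfunctions are uniformly bounded. Hence $\|\chi_0\|\le C/\im z$, and $\chi_0$ is jointly analytic in $z$ and real $\bk$.

The Coulomb operator $v$ multiplies $e_\bG$ by $2\pi e^2/(\kappa|\bk+\bG|)$. It is compact, and so is $X=v^{1/2}\chi_0v^{1/2}$. From (\ref{chi}),
\begin{equation}\label{pos}
\frac{\im\langle y,z(1-X)y\rangle}{\im z}=\|y\|^2+g_s\sum_{ij}\int\!\frac{d^2\theta}{(2\pi)^2}\,
\frac{(f_i-f_j)\Delta_{ji}\,|M_{ji}(v^{1/2}y)|^2}{|z-\Delta_{ji}|^2},
\end{equation}
and every term is non-negative. Therefore $Y=[z(1-X)]^{-1}$ exists, $\im Y\le0$, and $zY\to1$ as $z\to i\infty$. The Herglotz representation gives
\[
Y(z,\bk)=\int\frac{d{\cal E}(s)}{z-s}
\]
with a positive operator-valued measure ${\cal E}$ of total mass $1$. We put $\rho_\bk=\langle e_0,{\cal E}e_0\rangle$. The self-consistent potential is proportional to
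\[
\phi(z,\bk)=v^{1/2}Y(z,\bk)e_0 ,
\]
and the Joule heating at $s=\hbar\omega>0$ is proportional to $s^2d\rho_\bk(s)$. All Landau bands and all local fields are included.

A transition $i\to j$ at $(\bt,\bk)$ is called \emph{allowed} if $f_i>f_j$ and $f$ is continuous at both energies. This is an open condition, and it implies $\Delta_{ji}>0$. Let $S_{ji}(\bk)$ be the closure of the set of allowed values of $\Delta_{ji}$ as $\bt$ varies, and let $S(\bk)$ be the closure of the union of these sets.

\medskip\noindent
{\bf Theorem 1.} {\it For any strength of the Coulomb interaction, and at positive energies:

(a) $\acc\rho_\bk\subset S(\bk)$ for every $\bk\notin{\cal R}$.

(b) For almost every $\bk$, $S_{ji}(\bk)\subset\acc\rho_\bk$ for all regular bands $i,j$. In particular, $\acc\rho_\bk=S(\bk)$ if all bands are regular.}

\medskip\noindent
{\it Proof.} Near a point $x>0$ outside $S(\bk)$ the denominators in (\ref{chi}) stay away from zero, so $X$ is holomorphic there. By the analytic Fredholm theorem $Y$ is meromorphic near $x$. This proves (a).

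For (b), fix regular bands $i,j$, which may coincide, and write $\Delta=\Delta_{ji}$. Call $(\bt,\bk)\in\mathbb R^4$ \emph{good} if $\bk\notin{\cal R}$, both eigenvalues are nondegenerate, and $\nabla_\bt\Delta\ne0$.

\emph{The good set is open, connected and of full measure.} The first two conditions exclude countably many planes. The third excludes the solutions of $\nabla\varepsilon_j(\bt')=\nabla\varepsilon_i(\bt)$, where $\bt'=\bt+\bk$. Where one of the two Hessians is invertible, these solutions form a two-dimensional surface by the implicit function theorem. The remaining solutions lie in a product of two analytic sets of dimension at most one. The complement of the good set is thus closed and of dimension at most two, and it cannot disconnect $\mathbb R^4$.

\emph{A dark interval forces matrix elements to vanish.} Suppose $\rho_\bk(I)=0$ for an open interval $I\subset(0,\infty)$. Positivity gives ${\cal E}(I)e_0=0$, so $\phi(z,\bk)$ continues holomorphically through $I$. For $y=Ye_0$ the left side of (\ref{pos}) equals $\int|z-s|^{-2}d\rho_\bk(s)$, which stays bounded as $z\to x\in I$. By Fatou's lemma,
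\[
\int d^2\theta\,(f_i-f_j)\Delta\,\frac{|M_{ji}(\phi(x,\bk))|^2}{(x-\Delta)^2}<\infty .
\]
Near a good allowed point $\bt_*$ with $\Delta=x$, the function $|M_{ji}|$ is continuous and $|x-\Delta|\le C|\bt-\bt_*|$. Since $|\bt-\bt_*|^{-2}$ is not integrable, $M_{ji}$ vanishes at $\bt_*$. In terms of the eigenprojections $\Pi_i,\Pi_j$, the operator
\[
\Gamma(\bt,\bk)=\Pi_j(\bt+\bk)\;\phi\big(\Delta(\bt,\bk),\bk\big)\;\Pi_i(\bt)
\]
therefore vanishes at every good allowed point with $\Delta\in I$.

\emph{This cannot happen for many $\bk$.} Let ${\cal B}$ be a ball of good allowed points with $\Delta({\cal B})\subset I$. Let $D$ be the set of $\bk$ in the projection of ${\cal B}$ for which $\rho_\bk(I)=0$. It is relatively closed, because $\rho_\bk$ is weakly continuous in $\bk$. Suppose that $D$ has positive measure, and choose $(\bt_0,\bk_0)\in{\cal B}$ with $\bk_0$ a density point of $D$.

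Near good points, $\Delta$ and the projections are holomorphic in complex $\bt$, the projections as maps from $L^2$ into the bounded functions. Hence $\Gamma$ is real-analytic in $(\bt,\bk)$, with $\bt$ complex and $\bk$ real, wherever $\im\Delta>0$. For $\bk\in D$ near $\bk_0$, the continuation of $\phi$ makes $\Gamma(\cdot,\bk)$ holomorphic in a fixed complex neighbourhood of $\bt_0$. It vanishes at the real points of this neighbourhood, and so throughout it. An analytic function of $\bk$ that vanishes on a set of positive measure is zero. Therefore $\Gamma$ vanishes on a neighbourhood of $(\bt_0+i\eta\nabla_\bt\Delta,\bk_0)$ for every small $\eta>0$.

Given $\bG\in{\cal R}$, join $(\bt_0,\bk_0)$ to $(\bt_0,\bk_0+\bG)$ by a path of good points, and displace the path by $\bt\to\bt+i\eta\nabla_\bt\Delta$. On the displaced path $\im\Delta=\eta|\nabla_\bt\Delta|^2+O(\eta^2)>0$ for small $\eta$, so $\Gamma=0$ propagates to its end. There we may continue further in $\eta$, up to a value that by (\ref{cov}) is independent of $\bG$. We obtain a single complex point $\bt_1$ with $\Gamma(\bt_1,\bk_0+\bG)=0$ for all $\bG$.

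Now (\ref{cov}) gives $\phi(z,\bk+\bG)=e^{-i\bG\cdot{\bf r}}\,v^{1/2}Y(z,\bk)e_\bG$. With $z_1=\Delta(\bt_1,\bk_0)$ it follows that
\[
\Pi_j(\bt_1+\bk_0)\,\big[v^{1/2}Y(z_1,\bk_0)e_\bG\big]\,\Pi_i(\bt_1)=0\qquad\text{for all }\bG .
\]
The functions in brackets span a dense subspace, because $Y$ is invertible and $v^{1/2}$ has dense range. So the product of an eigenfunction of $h(\bt_1)$ and an eigenfunction of $h(\bt_1+\bk_0)^\dagger$ vanishes identically. Both are continuous, and by unique continuation neither vanishes on an open set. This contradiction shows that $D$ has measure zero.

Finally, discard the sets $D$ for all regular $i,j$ and all ${\cal B}$, $I$ with rational data. Discard also the null set of $\bk$ for which the $\bt$ that are not good have positive measure. For each remaining $\bk$, every value of $\Delta$ at a good allowed point lies in the support of $\rho_\bk$. These values form an open set that is dense in $S_{ji}(\bk)$, which proves (b). \hfill$\Box$

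\medskip
For filled levels and $V=0$ the bands are flat, and (a) leaves only the isolated magnetoplasmon and Bernstein lines. For a modulated system, (b) shows that the shifted peaks are accompanied by unshifted absorption bands. Take a filled and an empty regular subband with ranges $[a_i,b_i]$ and $[a_j,b_j]$. As $\bk$ varies, their absorption band sweeps out a set whose closure is exactly $[a_j-b_i,\,b_j-a_i]$.

We now abandon the Hartree approximation, allow any $\alpha>0$, and use uniform circularly polarized light. Let the levels $0,\dots,n-1$ be filled, so that $\nu=g_sn$. We take the strong-field limit $\hbar\omega_c\gg |V|,\ e^2/\kappa l$, with an arbitrary ratio of the two small energies. Precisely, we place the 2DEG on a torus of $M\times M$ cells with $N_\Phi$ flux quanta and let $m^*\to0$ with the other parameters fixed. We then let $M\to\infty$ with $M^2/N_\Phi\to\alpha$. The normalized line shape, as a measure in $\hbar\omega-\hbar\omega_c$, is denoted by $\mu$.

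On the torus the first limit is given exactly by first-order degenerate perturbation theory. The states one cyclotron quantum above the unique ground state have one electron in level $n$ and one hole in level $n-1$. Those with the spin of the ground state are labelled by operators $A$ on the guiding centre ${\bf R}$,
\[
|A\rangle\propto\sum_{ab\sigma}A_{ab}\,c^\dagger_{na\sigma}c^{\phantom\dagger}_{n-1,b\sigma}|\text{ground}\rangle ,
\]
and the light creates $A=1$. The magnetoexcitons $A=e^{i{\bf q}\cdot{\bf R}}$ diagonalize the Coulomb interaction in this space.\cite{KH} For $M\to\infty$ their energies, measured from $\hbar\omega_c$, tend to $E_\infty+W(q)$, where
\begin{multline*}
W(q)=\frac{e^2}{\kappa}\Big\{\frac{g_sq}{2n}\,e^{-q^2l^2/2}\big[L^1_{n-1}(q^2l^2/2)\big]^2\\
-\int_0^\infty\! dp\,J_0(pql^2)\,e^{-p^2l^2/2}L_n(p^2l^2/2)L_{n-1}(p^2l^2/2)\Big\}.
\end{multline*}
Kohn's theorem\cite{Kohn} fixes $E_\infty=-W(0)$, which is $\sqrt{\pi/8}\,e^2/\kappa l$ for $n=1$. We shall need only that $W$ is real, bounded, and tends to zero as $q\to\infty$.

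Put $\tau_{\bf m}=e^{2\pi i{\bf m}\cdot{\bf R}/L}$ for ${\bf m}\in\mathbb Z^2$. With a suitable orientation, $\tau_{\bf a}\tau_{\bf m}=e^{i\pi\alpha\,{\bf a}\wedge{\bf m}}\tau_{{\bf a}+{\bf m}}$. In level $j$ the modulation acts as $t_jH$, where\cite{PG}
\[
H=\sum_{|{\bf a}|=1}\tau_{\bf a},\qquad t_j=\tfrac12Ve^{-\pi\alpha/2}L_j(\pi\alpha).
\]
After subtraction of its ground-state value, the modulation sends $A$ to $t_nHA-t_{n-1}AH$. In the orthonormal basis $|{\bf m}\rangle=|\tau_{\bf m}\rangle$ the exciton thus hops on the reciprocal lattice, with the Hamiltonian
\begin{equation}\label{K}
K=E_\infty+W+t_nH_+-t_{n-1}H_-,\qquad
(H_\pm\xi)({\bf m})=\sum_{|{\bf a}|=1}e^{\pm i\pi\alpha\,{\bf a}\wedge{\bf m}}\xi({\bf m}-{\bf a}).
\end{equation}
Here $W$ multiplies by $W(2\pi|{\bf m}|/L)$ and is compact on $\ell^2(\mathbb Z^2)$.

The $j$th moment of the line shape involves only sites with $|{\bf m}|\le j$, and these are distinct on a large torus. All moments therefore converge to those of the bounded operator $K$, and $\mu$ is the spectral measure of $K$ in the state $|{\bf 0}\rangle$.

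The operators $H_\pm$ are Hofstadter Hamiltonians with opposite fluxes, and both have the spectrum $\Sigma_\alpha$. They commute, since they are left and right multiplication by $H$, and $H_+|{\bf 0}\rangle=H_-|{\bf 0}\rangle$. The spectral measure of $H_+$ in $|{\bf 0}\rangle$ is the Hofstadter density of states, whose support is $\Sigma_\alpha$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\alpha>0$ and $L_n(\pi\alpha)\ne L_{n-1}(\pi\alpha)$. For any strength of the Coulomb interaction and almost every $V$,
\begin{equation}\label{sandwich}
E_\infty+(t_n-t_{n-1})\Sigma_\alpha\ \subset\ \acc\mu\ \subset\ E_\infty+t_n\Sigma_\alpha-t_{n-1}\Sigma_\alpha ,
\end{equation}
where the right side is the set of all differences. The second inclusion holds for every $V$. If $\pi\alpha$ is a zero of $L_n$ or of $L_{n-1}$, then for almost every $V$
\begin{equation}\label{exact}
\acc\mu=E_\infty+t\,\Sigma_\alpha ,
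\end{equation}
where $t$ is the nonzero one of $t_n$ and $t_{n-1}$.}

\medskip
Weyl's theorem will give the second inclusion. It cannot give the first, because the single state $|{\bf 0}\rangle$ created by the light need not be cyclic for $K$. We use the following lemma instead.

\medskip\noindent
{\bf Lemma.} {\it Let $K_0$ be bounded and $W$ compact, both self-adjoint. Let $\mu_\lambda$ be the spectral measure of $K_\lambda=K_0+\lambda W$ in a fixed unit vector $\xi$. Then, for almost every real $\lambda$, the support of $\mu_\lambda$ contains $\acc\mu_0$.}

\medskip\noindent
{\it Proof.} Let $I$ be an open interval with rational ends whose middle quarter contains a point of $\acc\mu_0$. There are countably many such intervals, so it suffices to show that the closed set $\{\lambda:\mu_\lambda(I)=0\}$ has measure zero. Suppose that it contains a compact set ${\cal A}$ of positive measure. Clearly $0\notin{\cal A}$. We shift and rescale the energy so that $I=(-4,4)$, and put
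\[
F(z,\lambda)=\langle\xi,(z-2-K_\lambda^2)^{-1}\xi\rangle
=\int\frac{d\mu_\lambda(s)}{z-2-s^2}=\sum_{j\ge0}c_j(\lambda)z^j .
\]
For $\lambda\in{\cal A}$ this is holomorphic and bounded by $1$ on $|z|\le16$. Thus $|c_j|\le16^{-j}$, and the Hankel determinants $D_{N,p}=\det(c_{N+a+b})_{a,b=0}^{p-1}$ satisfy
\begin{equation}\label{small}
|D_{N,p}(\lambda)|\le p!\,16^{-pN},\qquad\lambda\in{\cal A}.
\end{equation}

We wish to transfer this bound to $\lambda=0$. Let $w$ be the harmonic measure of ${\cal A}$, seen from $0$, in the disc $|\lambda|<\Lambda$ with ${\cal A}$ removed. Since ${\cal A}$ has positive capacity, $w\to1$ as $\Lambda\to\infty$.\cite{Ransford} We fix $\Lambda$ so that $w>1/2$.

The difference $K_\lambda^2-K_0^2$ is a polynomial in $\lambda$ with compact coefficients. Write it as $Q+Q'$, where both are polynomials that vanish at $\lambda=0$, the range of $Q$ lies in a fixed finite-dimensional space, and $\|Q'\|<1/2$ for $|\lambda|\le\Lambda$. Then $R=(z-2-K_0^2-Q')^{-1}$ is holomorphic near the polydisc $|z|\le1$, $|\lambda|\le\Lambda$. By Cramer's rule $F=g/d$, where $d=\det(1-QR)$ and $g$ are holomorphic there. We have $d(z,0)=1$, and $d\ne0$ for real $\lambda$. Let $C\ge1$ bound $|d|$ and $|g|$ on the polydisc.

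Put $m=N+2p-1$. Let $T_d$, $T_g$, $T_F$ be the $m\times m$ lower triangular Toeplitz matrices of the Taylor coefficients in $z$, so that $T_g=T_dT_F$. Form a matrix $Z(\lambda)$ from the first $m-p$ columns of $T_d$, followed by the first $p$ columns of $T_g$. Then $T_d^{-1}Z$ consists of the first $m-p$ columns of the unit matrix and the first $p$ columns of $T_F$. Its lower right $p\times p$ block is the Hankel matrix with its columns reversed. Hence, for real $\lambda$,
\[
\det Z(\lambda)=\pm\, d(0,\lambda)^m\,D_{N,p}(\lambda).
\]
The left side is holomorphic for $|\lambda|\le\Lambda$. By Parseval's identity each column of $Z$ has length at most $C$, so $|\det Z|\le C^m$ on that disc. On ${\cal A}$, (\ref{small}) gives $|\det Z|\le C^mp!\,16^{-pN}$. The two-constants theorem\cite{Ransford} now yields $|D_{N,p}(0)|\le C^m(p!\,16^{-pN})^w$, and so
\[
\limsup_{N\to\infty}|D_{N,p}(0)|^{1/N}\le C\,16^{-pw},
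\]
with $C$ independent of $p$.

By Hadamard's theorem\cite{Hadamard} the left side equals $(r_0r_1\cdots r_{p-1})^{-1}$, where $r_j$ is the radius of the largest disc about $0$ in which $F(\cdot,0)$ is meromorphic with at most $j$ poles. The $r_j$ are non-decreasing, so $r_{p-1}\ge16^wC^{-1/p}$. Letting $p\to\infty$, we find that $F(\cdot,0)$ is meromorphic in $|z|<4$. This disc remains connected when $[2,4)$ is removed, so the continuation agrees with the integral on both sides of the cut. The support of $\mu_0$ is then discrete in $s^2<2$. This contradicts the presence of an accumulation point in $(-1,1)$. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem 2.} An accumulation point of the support of $\mu$ belongs to the essential spectrum of $K$, which the compact term $W$ does not affect. Since $H_+$ and $H_-$ commute, the second inclusion in (\ref{sandwich}) follows.

For the first inclusion, write $(K-E_\infty)/V=K_0+\lambda W$ with $\lambda=1/V$. The operator $K_0=(t_nH_+-t_{n-1}H_-)/V$ does not depend on $V$, and
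\[
K_0^j|{\bf 0}\rangle=[(t_n-t_{n-1})/V]^jH_+^j|{\bf 0}\rangle .
\]
So $\mu_0$ is the rescaled density of states, and its support $(t_n-t_{n-1})\Sigma_\alpha/V$ has no isolated points. By the lemma this set lies in the support of $\mu_\lambda$, and hence in $\acc\mu_\lambda$, for almost every $\lambda$.

Consecutive Laguerre polynomials have no common zero. If $t_n$ or $t_{n-1}$ vanishes, the two bounds in (\ref{sandwich}) coincide, and (\ref{exact}) follows. \hfill$\Box$

\medskip
The zeros of the Laguerre polynomials are algebraic numbers, so the fluxes in (\ref{exact}) are irrational. At these fields $\acc\mu$ is a Cantor set of zero length, and the interaction does nothing to it except shift it by $E_\infty$. The simplest case is $\nu=1$ with $\pi$ flux quanta per cell. There the photon energies at which the absorption accumulates are
\[
\hbar\omega\in\hbar\omega_c+\sqrt{\frac\pi8}\,\frac{e^2}{\kappa l}+\tfrac12\exp(-\tfrac12)\,V\,\Sigma_{1/\pi}.
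\]
By Fej\'er's asymptotic formula,\cite{Szego} the zeros of all the $L_n$ together are dense in $(0,\infty)$. Moreover, $\Sigma_\alpha$ is continuous in $\alpha$ in the Hausdorff metric.\cite{AMS} For almost every $V$, the countably many spectra (\ref{exact}), shifted and rescaled, therefore have the whole butterfly as their closure.

The case of three flux quanta studied by Gudmundsson and Gerhardts is close to the first of these fields. At $\nu=1$ it has $t_1/t_0=1-\pi/3\approx-0.047$. The set $\Sigma_{1/3}=\{E:|E^3-6E|\le4\}$ has two gaps of width $3-\sqrt3$. In units of $|t_0|$, the upper bound in (\ref{sandwich}) moves each band edge by less than $0.13$. Thus $\acc\mu$ consists of three separated groups, none of them empty. Their calculation, which was outside the strong-field limit, showed one dominant peak at this filling.

The restriction to special fields can be removed at $\nu=1$ by adding the magnetic modulation $B_1\{\cos(2\pi x/L)+\cos(2\pi y/L)\}$. We keep $\hbar\omega_1=\hbar eB_1/m^*c$ fixed in the strong-field limit. Then (\ref{K}) still holds, with\cite{PV}
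\[
t_0=\tfrac12e^{-\pi\alpha/2}\big[V+\tfrac12\hbar\omega_1\big],\qquad
t_1=\tfrac12e^{-\pi\alpha/2}\big[V(1-\pi\alpha)+\tfrac12\hbar\omega_1(3-\pi\alpha)\big].
\]
The choice $\hbar\omega_1=-2V$ is the Aharonov--Casher condition.\cite{AC} It gives $t_0=0$ and $t_1=-Ve^{-\pi\alpha/2}$ at all fluxes. The proof of Theorem 2 applies unchanged, with the following result.

\medskip\noindent
{\bf Corollary.} {\it For this modulation at $\nu=1$, for every $\alpha>0$ and almost every $V$,}
\[
\acc\mu=E_\infty+Ve^{-\pi\alpha/2}\,\Sigma_\alpha .
\]

In summary, the depolarization shift does not prevent the extraction of exact information about the Hofstadter butterfly from FIR absorption. In the Hartree approximation, the ranges of transitions between regular subbands appear in full and without a shift. For filled levels in the strong-field limit, with the full Coulomb interaction, the Hofstadter spectrum itself appears, with a known shift and scale. These results locate the absorption but give no lower bound on its strength. For weak modulation most of the weight stays near the Kohn line. For $|V|\gg e^2/\kappa l$, on the other hand, (\ref{K}) shows that the rescaled line shape tends weakly to the Hofstadter density of states. We have not decided whether exceptional values of $\bk$ or $V$ actually occur, and disorder has not been considered.

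\section*{Acknowledgments}
The question and the Hartree model are those of Gudmundsson and Gerhardts. The description of cyclotron resonance as the scattering of a magnetoexciton by a static potential goes back to Kallin and Halperin.\cite{KH85} The flat-band condition is familiar from commensurability oscillations.\cite{PG} The lemma follows the idea of the classical extension theorems of Hartogs, Levi and Rothstein. A related almost-everywhere statement for rank-one perturbations was proved by Abakumov, Liaw and Poltoratski.\cite{ALP}

\end{document}
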